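# Bipartite permutation vertex deletion: from $9^k$ to subexponential time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In **Bipartite Permutation Vertex Deletion (BPVD)** we are given an $n$-vertex graph $G$ and an integer $k\le n$. We must decide whether deleting at most $k$ vertices can make $G$ a bipartite permutation graph, or *BP graph*.

### Previous results

Bożyk, Derbisz, Krawczyk, Novotná and Okrasa [1] gave an $O(9^kn^9)$ algorithm and a 9-approximation. Polynomial kernels followed [2, 3]. To my knowledge, neither the base 9 nor the ratio 9 has been improved.

In October 2026, two preprints [4, 5] announced refutations of the Exponential Time Hypothesis through subexponential counting algorithms. I use the formulation in [6, Assumption 4.5].

> **Counting bound.** For every fixed $d$, the satisfying assignments of a $d$-CNF formula $\Phi$ with $N$ variables can be counted in time $2^{O(N(\log\log N)^2/\sqrt{\log N})}|\Phi|^{O(1)}$.

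From such bounds, Kundu, Panolan, Saurabh, Xue and Zehavi [6] derive $2^{o(k)}n^{O(1)}$ algorithms for vertex deletion to classes with finitely many forbidden induced subgraphs. They also state a randomized one for Feedback Vertex Set. Tsur [7] treats further problems, including deletion to subclasses of forests. These results do not cover BP graphs, which have infinitely many minimal forbidden induced subgraphs and unbounded treewidth.

### New results

**Theorem 1.** BPVD can be solved deterministically in time $O((3+\sqrt{10})^kn^7)=O(6.17^kn^7)$. Its minimization version has a polynomial-time 7-approximation, even with nonnegative vertex weights.

**Theorem 2.** There are a constant $C\ge1$ and a randomized algorithm with the following property. Given $(G,k)$ and an integer $2\le t\le k$, it runs in time $2^{O(k\log t/t)}n^{O(1)}$ and outputs a list of 34-CNF formulas, each with at most $kt^C$ variables, such that:

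- on a no-instance, every formula has an even number of satisfying assignments;
- on a yes-instance, with probability at least $2/3$, some formula has an odd number.

**Corollary 3.** Given the counting bound, BPVD has a randomized algorithm with no false positives and running time
$$2^{O(k/(\log k)^{c})}\,n^{O(1)}$$
for an absolute constant $c>0$.

Theorems 1 and 2 are unconditional. Only Corollary 3 depends on the counting bound, whose sources have not yet been refereed.

A faster SAT algorithm is necessary for such a corollary. Take a Vertex Cover instance and add, for every edge $uv$, a new vertex adjacent to $u$ and $v$. Deleting a vertex cover leaves a star forest, which is BP. Conversely, a set meeting all the new triangles yields a vertex cover of no greater size. So a subexponential algorithm for BPVD gives one for 3-SAT [8]. Moreover, time $2^{O(k^{1-\delta})}n^{O(1)}$ for some $\delta>0$ would contradict the Satisfiability Hypothesis [9], or its randomized form if the algorithm is randomized.

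### Method

After the small forbidden subgraphs are destroyed, each component with a hole is covered by an infinite BP graph (Section 3). Together with a branching rule, this gives Theorem 1.

For Theorem 2, sparsification confines the deletions that destroy small forbidden subgraphs to a set $Z$ of size $kt^{O(1)}$. The difficulty is that long holes are destroyed by cuts that may be large, may lie outside $Z$, and depend on the choices made inside $Z$. The key step, Lemma 10, shows that an optimal cut can be named by four vertices of $Z$ and a constant number of bits, and checked by clauses of constant width.

## 2. Preliminaries

A *hole* is an induced cycle of length at least 5. We use three 7-vertex graphs.

- $T_2$ consists of three paths $c\,x_i\,y_i$ ($i=1,2,3$) with common end $c$.
- $X_2$ is a cycle $x_1y_1x_2y_2$ with pendant vertices $a_1,a_2,b$ attached to $x_1,x_2,y_1$, respectively.
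- $X_3$ is a path $x_1y_1x_2y_3x_3$, a vertex $y_2$ adjacent to $x_1,x_2,x_3$, and a pendant vertex $p$ attached to $x_2$.

An *obstruction* is an induced triangle, hole, $T_2$, $X_2$ or $X_3$. A finite graph is BP if and only if it has no obstruction ([10]; see [1, Section 3]).

The *basic* obstructions are $K_3,C_5,C_6,T_2,X_2,X_3$. Each has diameter at most 4. A graph with no basic obstruction is *clean*.

For an antisymmetric function $\omega$ on oriented edges, let $\omega(W)$ be its sum along a walk $W$. Splitting closed walks at repeated vertices and chords shows:

**(W)** If $\omega$ vanishes on all induced cycles of length at most $\ell$, then it vanishes on all closed walks of length at most $\ell$.

A linear order of the vertices is *umbrella-free* if, whenever $u<x<v$ and $uv$ is an edge, $x$ is adjacent to $u$ or $v$. A permutation graph has such an order: sort the segments along one of the two lines. By compactness, so does every countable graph without obstructions. Two consequences are immediate.

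**(O1)** If $u\le x\le v$, then $N[x]$ meets every $u$–$v$ path.

**(O2)** If two disjoint connected sets have no edge between them, then one entirely precedes the other.

A *long path* is an induced path $v_{-14}\dots v_{14}$ on 29 vertices. Its *middle* is $v_0$.

**Lemma 4.** Fix an umbrella-free order of a graph without obstructions. If all vertices of a long path are $\le x$, or all are $\ge x$, then the middle is at distance at least 5 from $x$.

*Proof.* Every closed neighborhood contains at most three vertices of an induced path. This is clear for a vertex on the path. For a vertex off the path, consecutive neighbors are exactly two steps apart, and four consecutive neighbors would give an $X_3$.

Assume all $v_i\le x$. By (O2), the sets $L=\{v_{-14},\dots,v_{-2}\}$, $\{v_0\}$ and $R=\{v_2,\dots,v_{14}\}$ are linearly ordered. The order $L<R<v_0$ contradicts (O2) for $L\cup\{v_{-1},v_0\}$ and $R$. The order $R<L<v_0$ is excluded symmetrically. So we may assume $v_0<R$.

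By (O1), a shortest $v_0$–$x$ path dominates the 13 vertices of $R$, while $v_0$ dominates none of them. Hence $13\le3\,\mathrm{dist}(v_0,x)$. ∎

## 3. Clean graphs and their covers

Lemma 5 and Steps 1–2 of Lemma 6 follow [1], where holes of length up to 9 are excluded. Cutting a circular structure open into a linear one is also an idea in Cao's work on interval deletion [11].

**Lemma 5.** In a connected clean graph, finite or infinite, every hole is dominating.

*Proof.* Otherwise, there are a hole $c_0c_1\dots$ and a path $c_0wv$ with $v$ at distance 2 from the hole. If $w$ is adjacent to neither $c_2$ nor $c_{-2}$, then $c_{-2},\dots,c_2,w,v$ induce $T_2$. If, say, $w$ is adjacent to $c_2$, then $c_{-1},\dots,c_3,w,v$ induce $X_2$. ∎

**Lemma 6.** Let $H$ be a finite connected clean graph with a shortest hole $c_0\dots c_{m-1}$. There are a *position* map $\varphi:V(H)\to\mathbb Z_m$ and an antisymmetric function $\omega$ on oriented edges, with values in $\{-2,\dots,2\}$, such that:

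1. the neighbors on the hole of a vertex at position $i$ are $\{c_i\}$ (*type 1*) or $\{c_{i-1},c_{i+1}\}$ (*type 2*);
2. $\omega(u,v)\equiv\varphi(v)-\varphi(u)\pmod m$;
3. $\omega$ vanishes on closed walks of length at most 6.

*Proof.* We have $m\ge7$, and every induced cycle shorter than $m$ has length 4.

*Step 1: positions.* The vertices of the hole have type 2. Every other vertex $v$ has a neighbor on the hole, by Lemma 5. Suppose it has at least two. A gap of length $g\ge2$ between consecutive neighbors closes an induced cycle of length $g+2$, so $g=2$ or $g=m-2$. If all gaps equal 2, then $m\ge8$, and after a rotation $v,c_0,\dots,c_4,c_6$ induce $X_3$. Thus $v$ has type 2. This defines $\varphi$.

*Step 2: edges.* Let $uv$ be an edge whose ends have positions at cyclic distance $\delta\le m/2$. We claim that $\delta=1$ if their types agree, and $\delta\in\{0,2\}$ otherwise. This is immediate if $u$ or $v$ lies on the hole. Otherwise, by symmetry, let $\varphi(u)=0$ and $\varphi(v)=\delta$, and consider three cases.

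- Both have type 1. Then $u\,c_0\dots c_\delta\,v$ is an induced cycle of length $\delta+3<m$, so $\delta=1$.
- The vertex $u$ has type 2 and $v$ has type 1. If $\delta\ge1$, then $u\,c_1\dots c_\delta\,v$ is an induced cycle of length $\delta+2<m$, so $\delta=2$.
- Both have type 2. Then $\delta\notin\{0,2\}$, since there is no triangle. If $\delta\ge3$, then $u\,v\,c_{\delta+1}\dots c_{m-1}$ is an induced cycle of length $m-\delta+1\in[5,m-2]$, which is impossible.

So (2) defines $\omega$ uniquely.

*Step 3: closed walks.* By (W), it suffices to consider 4-cycles. The sum of $\omega$ on a 4-cycle is divisible by $m$ and has absolute value at most 8. It is even, because an even number of the four edges change type.

Hence a nonzero sum forces $m=8$ and all four steps equal to 2 in one direction. Up to rotation, the cycle then has type 2 vertices at positions $0,4$ and type 1 vertices at positions $2,6$. Together with $c_1,c_3,c_6$, it induces $X_2$, a contradiction. ∎

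### The cover

Define the graph $\tilde H$ with vertices $(v,h)$, where $h\in\mathbb Z$ and $h\equiv\varphi(v)\pmod m$. For every edge $uv$, join $(u,h)$ to $(v,h+\omega(u,v))$. We call $h$ the *height* and $(v,h)$ a *lift* of $v$. Write $\pi(v,h)=v$ and $\tilde U=\pi^{-1}(U)$.

Walks in $H$ lift uniquely once a lift of their first vertex is chosen. Shifting heights by a multiple of $m$ is an automorphism. By Lemma 6(1), $\tilde H$ is connected, and so is the set of vertices above any given height, and the set below it. We need four more facts.

**(C1) Distinct lifts of a vertex are at distance at least 7.** This follows from Lemma 6(3).

**(C2) $\tilde H$ has no obstruction.** By (C1), $\pi$ maps an induced subgraph of diameter at most 4 isomorphically onto an induced subgraph. So $\tilde H$ is clean. By Lemma 5, a hole would dominate $\tilde H$. This is impossible because $\tilde H$ is infinite and all its degrees are finite.

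**(C3) $\omega$ is nonzero on every hole of $H$.** Otherwise the hole would lift to a hole.

**(C4) If $H[U]$ is BP, then $\pi$ is injective on each component of $\tilde H[\tilde U]$.** Indeed, by (W), $\omega$ vanishes on all closed walks in $H[U]$.

For a finite set $S\subseteq V(\tilde H)$, let $A^-$ and $A^+$ be the components of $\tilde H-S$ that contain all sufficiently low and all sufficiently high vertices, respectively. Call $S$ a *barrier* if $A^-\ne A^+$. Every vertex of an inclusion-minimal barrier has neighbors in both $A^-$ and $A^+$.

**Lemma 7.** Suppose $H$ has at most $n$ vertices.

(a) If $S$ is a barrier, then $H-\pi(S)$ is BP.

(b) If $H-K$ is BP, then $\tilde K$ contains a barrier with heights in $[0,2n+2]$ on which $\pi$ is injective.

*Proof.* (a) By (C3), a hole in $H-\pi(S)$ lifts to a two-way infinite path whose heights tend to $-\infty$ and $+\infty$. This path avoids $S$, a contradiction.

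(b) A path from negative height to height above $2n+2$ has a subpath with at least $n+1$ vertices, all with heights in $[0,2n+2]$. By (C4), this subpath meets $\tilde K$. So the vertices of $\tilde K$ in this range form a barrier. Let $S$ be a minimal barrier inside it.

For nonadjacent $x,y\in S$, shortest $x$–$y$ paths through $A^-$ and through $A^+$ together form an induced cycle. It has length 4 by (C2). So any two vertices of $S$ are at distance at most 2, and (C1) gives injectivity. ∎

Consequently, **minimum-weight BPVD is solvable in polynomial time on clean graphs**. In each component with a hole, give every lift the weight of its projection. Compute a minimum vertex cut, with heights in $[0,2n+2]$, between the vertices below and above that range. By Lemma 7, its projection is optimal.

With unit weights this takes $O(n^6)$ time. To find a shortest hole, try every induced path $v_1v_2v_3v_4$ and search for a shortest $v_1$–$v_4$ path whose interior avoids $N[v_2]\cup N[v_3]$. The flow network has $O(n^3)$ edges and flow value at most $n$.

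Finally, covers are compatible with induced subgraphs. For a connected clean graph $J$ without holes, put $\tilde J=J$ and $\omega_J=0$.

**Lemma 8.** Let $J$ be a connected induced subgraph of $H$. Let $v'\in\tilde J$ and $v''\in\tilde H$ be lifts of the same vertex. There is an isomorphism from $\tilde J$ onto a component of $\tilde H[\pi^{-1}(V(J))]$ that commutes with the projections and sends $v'$ to $v''$.

*Proof.* We first show that a closed walk $W$ in $J$ has $\omega_J(W)=0$ if and only if $\omega_H(W)=0$.

If $\omega_J(W)=0$, then $W$ lifts to a closed walk in $\tilde J$. All induced cycles of $\tilde J$ are 4-cycles. Applying (W) to the pullback of $\omega_H$ gives $\omega_H(W)=0$.

If $\omega_J(W)\ne0$, then $\omega_J(W)=q\,\omega_J(C_J)$ for an integer $q\neq0$, where $C_J$ is the hole used to define $\tilde J$. Join $W$ to $-q$ turns around $C_J$ by a path traversed in both directions. The first case gives $\omega_H(W)=q\,\omega_H(C_J)$, which is nonzero by (C3).

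Now lift each walk of $J$ that starts at the given vertex from both $v'$ and $v''$, and map the first endpoint to the second. The equivalence makes this map well defined and injective, and it is the required isomorphism. ∎

## 4. Proof of Theorem 1

**Lemma 9.** Suppose $G$ has no induced $K_3$, $C_5$ or $C_6$. Let $F$ be a basic obstruction that shares at most one vertex with every other basic obstruction. Then there are distinct $u,u'\in F$ such that every obstruction containing $u$ also contains $u'$.

*Proof.* It suffices to find $u\in F$ with $N(u)\subseteq F$ and a neighbor $u'$ that lies on every hole through $u$. Indeed, a basic obstruction through $u$ contains a neighbor of $u$, so it must be $F$.

Let $v\notin F$. All neighbors of $v$ in $F$ lie in one bipartition class of $F$, since otherwise there is an odd cycle of length at most 5. Also, $F+v$ contains no basic obstruction other than $F$. In particular, $v$ cannot *copy* a vertex of $F$, that is, have the same neighborhood in $F$.

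*Case $F=T_2$.* If $v$ is adjacent to exactly one or to all three of the $x_i$, it copies a leaf or $c$. If it is adjacent to exactly two, say $x_1$ and $x_2$, then $F-y_3+v$ is $X_2$. So $x_1$ has degree 2 in $G$. Take $u=x_1$ and $u'=c$.

*Case $F=X_3$.* Suppose $v$ is adjacent to $x_1$. The neighborhoods $\{x_1,x_2\}$ and $\{x_1,x_2,x_3\}$ copy $y_1$ and $y_2$. The neighborhood $\{x_1,x_3\}$ gives the hole $vx_1y_1x_2y_3x_3$. The neighborhood $\{x_1\}$ makes $F-y_3+v$ an $X_2$. So $x_1$ has degree 2 in $G$. Take $u=x_1$ and $u'=y_1$.

*Case $F=X_2$.* Suppose $v$ is adjacent to $x_1$. The neighborhoods $\{x_1\}$, $\{x_1,x_2\}$ and $\{x_1,x_2,b\}$ copy $a_1$, $y_2$ and $y_1$. The neighborhood $\{x_1,b\}$ makes $F-a_2+v$ an $X_3$. So $N(x_1)=\{a_1,y_1,y_2\}$.

A hole through $x_1$ that avoids $a_1$ therefore contains an induced path $y_1x_1y_2v$ with $v\notin F$. If $v$ is adjacent to both $a_1$ and $a_2$, then $va_1x_1y_1x_2a_2$ is a $C_6$. Otherwise $v$ misses some $a_i$, and the 4-cycle of $F$ together with $v,b,a_i$ is another $X_2$. Both are impossible, so take $u=x_1$ and $u'=a_1$. ∎

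**The exact algorithm.** Reject if $k<0$. Otherwise apply the first possible rule. Rules 3 and 4 follow the pattern of hitting-set algorithms [12].

1. If $G$ is clean, solve the instance by Section 3.
2. If $G$ has an induced $K_3$, $C_5$ or $C_6$, branch on deleting one of its vertices.
3. Fix a basic obstruction $F$. If another basic obstruction $F'$ shares $j\in\{2,\dots,6\}$ vertices with it, branch on deleting either one vertex of $F\cap F'$, or one vertex from each of $F\setminus F'$ and $F'\setminus F$.
4. Otherwise take $u,u'$ from Lemma 9, and branch on deleting one of the six vertices of $F-u$.

Rule 4 is correct because replacing $u$ by $u'$ in a solution gives a solution.

Let $\alpha=3+\sqrt{10}$, so that $\alpha^2=6\alpha+1$. We have $\alpha>6$ and $j\alpha+(7-j)^2\le\alpha^2$ for $2\le j\le6$. Hence the search tree has $O(\alpha^k)$ nodes. Each takes $O(n^7)$ time.

**The approximation.** We use the local-ratio method. While the vertices of positive weight contain a basic obstruction, subtract its minimum weight $\varepsilon_i$ from each of its vertices. Then delete all vertices of weight zero, and solve the remaining clean graph optimally for the residual weights. Let $\rho$ be that residual optimum.

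Every solution has original weight at least $\sum\varepsilon_i+\rho$. Ours has original weight at most $7\sum\varepsilon_i+\rho$. ∎

## 5. Naming a cut by four vertices

Fix a partition $V(G)=Z\cup B$ with $G[B]$ a BP graph. Call $Y\subseteq Z$ *admissible* if it meets every obstruction with at most 29 vertices.

A *certificate* is a pair $(r,K)$ with $r\in V(G)$ and $K\subseteq B$. It is *valid for $Y$* if $Y$ meets every long path of $G-K$ whose middle lies in $N_G[r]$.

**(S)** Let $Y$ be admissible, let $(r,K)$ be valid for $Y$, and let $H$ be a component of $G-Y$ containing $r$. Then $H-K$ is BP.

Indeed, an obstruction in $H-K$ would be a hole with at least 30 vertices. By Lemma 5 it meets $N[r]$, so it contains a long path that contradicts validity.

**Lemma 10.** In polynomial time one can compute, for every $\tau\in Z^4$, a list $\mathcal L(\tau)$ of at most 22 certificates with the following properties.

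(a) If $(r,K)\in\mathcal L(\tau)$, then $r$ and all entries of $\tau$ lie in one component of $G[B\cup\tau]$.

(b) Let $Y$ be admissible, and let $H$ be a component of $G-Y$ that meets $Z$. Suppose $H-K_0$ is BP, where $K_0\subseteq B\cap V(H)$. Then, for some $\tau\in(Z\cap V(H))^4$, the list $\mathcal L(\tau)$ contains a certificate $(r,K)$ that is valid for $Y$ and has $|K|\le|K_0|$.

*Proof.* Call a component *nontrivial* if it has an edge. We use the following observation, which holds because three such components would give a $T_2$.

$(*)$ In a clean graph, a vertex outside a set $U$ has neighbors in at most two nontrivial components of the subgraph induced by $U$.

**Construction.** Let $\tau=(a,a',b,b')$, $P=\{a,a'\}$ and $Q=\{b,b'\}$. Leave the list empty unless each of $P,Q$ is a single vertex or an edge, and $P\cup Q$ lies in one component $J$ of $G[B\cup\tau]$, and $J$ is clean. Otherwise add two kinds of certificates.

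*End certificates.* Add $(a,\emptyset)$. For each nontrivial component $D$ of $G[B]$ adjacent to $a$, fix two vertices $d_1,d_2$ at maximum distance in $D$, and add $(d_1,\emptyset)$ and $(d_2,\emptyset)$. By $(*)$, this gives at most 5 certificates.

*Cut certificates.* Fix a lift $P^*$ of $P$ in $\tilde J$, as a vertex or an edge. For a lift $Q^*$ of $Q$, a *link* is a path inside $\tilde B$, possibly a single vertex, with one end adjacent to $P^*$ and the other adjacent to $Q^*$. For each $Q^*$ that has a link, compute a minimum set $S'\subseteq\tilde B$ meeting all its links. Add $(r,\pi(S'))$, where $r$ is any vertex of $\pi(S')$.

At most $2n$ components of $\tilde J[\tilde B]$ are adjacent to $P^*$, and each has at most $n$ vertices by (C4). So these are minimum-cut problems of polynomial size.

At most 17 lifts $Q^*$ have a link. This is trivial if $\tilde J=J$. Otherwise we count as follows.

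- By $(*)$, at most four nontrivial components of $\tilde J[\tilde B]$ are adjacent to $P^*$. Each is adjacent to at most two lifts of any vertex of $Q$. Otherwise, after shifting, one lift would be adjacent to three distinct shifts of that component, contrary to $(*)$. These components account for at most 16 lifts $Q^*$.
- Single-vertex components account for at most one more. Two such lifts of $Q$ would contain distinct lifts of one vertex at distance at most 6, contrary to (C1).

Thus $|\mathcal L(\tau)|\le22$, and (a) holds by construction.

**Proof of (b) when $H$ has no hole.** Let $x$ be the last vertex in an umbrella-free order of $H$. By Lemma 4, the certificate $(r,\emptyset)$ is valid whenever $\mathrm{dist}_H(r,x)\le3$. We find such an end certificate in a list $\mathcal L(a,a,a,a)$ with $a\in Z\cap V(H)$.

If $x\in Z$, take $r=a=x$. Otherwise let $D$ be the component of $G[B]$ containing $x$, and choose $a\in Z\cap V(H)$ adjacent to $D$. If $D=\{x\}$, take $r=a$.

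If $D$ is nontrivial, let $p_0\dots p_\ell$ be a shortest path in $D$ from the first vertex of $D$ to $p_\ell=x$. By (O1), it dominates $D$. Say $d_1\in N[p_i]$ and $d_2\in N[p_j]$, with $i\le j$. Then
$$\ell\le\mathrm{dist}_D(d_1,d_2)\le j-i+2.$$
So $\ell-j\le2$, and $r=d_2$ is within distance 3 of $x$.

**Proof of (b) when $H$ has a hole.** We may assume that $K_0$ has minimum size among the subsets of $B\cap V(H)$ whose deletion makes $H$ a BP graph. Work in $\tilde H$. By Lemma 7(b), there is a barrier $S\subseteq\tilde B$ with $|S|\le|K_0|$. Let $A^-,A^+$ be its low and high components.

*Choosing the four vertices.* Take an umbrella-free order of $\tilde H$. By (O2), the components of $\tilde H-S$ are linearly ordered, and we may assume $A^-<A^+$. By (O1), only finitely many vertices lie between any two vertices. Since $A^-$ is infinite, it is the first component.

Put $Z^-=\tilde Z\cap A^-$ and $Z^+=\tilde Z\setminus A^-$. Both sets are nonempty, no edge joins them, and $Z^-<Z^+$. Define:

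- $a$, the last vertex of $Z^-$;
- $a'$, the last neighbor of $a$ in $\tilde Z$, or $a'=a$ if there is none;
- $b$, the first vertex of $Z^+$;
- $b'$, the first neighbor of $b$ in $\tilde Z$, or $b'=b$ if there is none.

Let $P^*=\{a,a'\}\subseteq Z^-$ and $Q^*=\{b,b'\}\subseteq Z^+$.

*Claim. A finite set $S'\subseteq\tilde B$ that meets all links between $P^*$ and $Q^*$ is a barrier.*

Suppose not. Then $\tilde H-S'$ has a path from a very low to a very high vertex of $\tilde Z$. It contains a subpath $\Pi$ from some $z\in Z^-$ to some $z'\in Z^+$ whose interior $I$ is nonempty and lies in $\tilde B$.

We show that $I$ has a neighbor in $P^*$. This is clear if $z\in P^*$. Otherwise $z<a<z'$, so $a$ has a neighbor on $\Pi$ by (O1). That neighbor is not $z'$. If it lies in $I$, we are done. If it is $z$, then $z<a'<a$, so $a'$ also has a neighbor on $\Pi$. This neighbor is not $z'$, and it is not $z$ because $z,a,a'$ would form a triangle. So it lies in $I$.

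Symmetrically, $I$ has a neighbor in $Q^*$. Hence $I$ contains a link avoiding $S'$. This contradiction proves the claim.

*Finding the certificate.* The empty set is not a barrier, so a link exists. Therefore $\tau=(\pi(a),\pi(a'),\pi(b),\pi(b'))$ passes the tests in the construction, and its graph $J$ is an induced subgraph of $H$.

Use Lemma 8 to identify $\tilde J$ with a subgraph of $\tilde H$, so that the lift fixed in the construction is $P^*$. This subgraph contains $Q^*$ and all links. So $\mathcal L(\tau)$ contains a certificate $(r,K)$ with $K=\pi(S')$, where $S'$ is a minimum subset of $\tilde B$ meeting these links. Since $S$ also meets them,
$$|K|\le|S'|\le|S|\le|K_0|.$$

*Validity.* By the claim, $S'$ is a barrier. It is minimal, by Lemma 7(a) and the choice of $K_0$. Let $r^*\in S'$ be a lift of $r$. Then $r^*$ has neighbors in two components of $\tilde H-S'$.

Suppose a long path in $G-Y-K$ has its middle in $N[r]$. The path lies in $H$ and avoids $r$. It lifts to a long path in $\tilde H-S'$ whose middle is adjacent to $r^*$. Choose a neighbor $x$ of $r^*$ in a component of $\tilde H-S'$ that does not contain this lifted path. By (O2), $x$ precedes or follows the whole path. But $x$ is within distance 2 of its middle, contradicting Lemma 4. ∎

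## 6. Confining the small obstructions

The next lemma is a solution-size version of the sparsification lemma of Impagliazzo, Paturi and Zane [8]. Such a version is used in [6]. I include a proof along the lines of [8].

**Lemma 11.** Fix $d$. Let $\mathcal F$ be a family of nonempty sets of size at most $d$ on $n$ elements, and let $2\le t\le k\le n$. In time $2^{O(k\log t/t)}n^{O(1)}$ one can list sets $Z$ of size $kt^{O(1)}$ with the following property. For every hitting set $X$ of $\mathcal F$ with $|X|\le k$, there is a listed $Z$ such that $X\cap Z$ hits $\mathcal F$.

*Proof.* Put $\beta_0=1$ and define
$$\theta_i=t\beta_i,\qquad D_i=(i-1)!\,\theta_{i-1}^{\,i-1}+1,\qquad \beta_i=(1+D_i)\beta_{i-1}.$$
For $i\le d$, these numbers are $t^{O(1)}$.

A *large sunflower* consists of $\theta_s$ sets of equal size, each the disjoint union of a common nonempty *core* and a *petal* of size $s\ge1$, where the petals are pairwise disjoint. The Erdős–Rado lemma [13] says that more than $s!(p-1)^s$ distinct $s$-sets contain a sunflower with $p$ petals and a possibly empty core. Applying it to the sets through one element, with that element removed, gives:

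$(\dagger)$ If the $i$-sets of a family contain no large sunflower, then each element lies in fewer than $D_i$ of them.

Throughout, keep only the inclusion-minimal sets of the family. While there is a large sunflower, choose one whose members have minimum size, using a fixed rule. Branch into a *core step*, which adds the core to the family, and a *petal step*, which adds all the petals. In both cases, every hitting set of the new family hits the old one.

Given $X$, follow the core step if $X$ meets the core, and the petal step otherwise. Then $X$ hits every family along this branch.

When $i$-sets are added, the existing $i$-sets contain no large sunflower, and the added sets are pairwise disjoint. By $(\dagger)$, from the first such addition onward, each element lies in at most $D_i$ current $i$-sets.

Let $n_i$ be the number of $i$-sets added in any initial part of the branch. At most $kD_i$ of them remain at its end, since $X$ hits them. Each of the others was discarded when a smaller set was added, and one added set discards at most $D_i$ of them. Therefore
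$$n_i\le D_i(k+n_1+\dots+n_{i-1}),\qquad\text{and so}\qquad k+n_1+\dots+n_i\le\beta_ik .$$

The branch thus has at most $\beta_dk$ steps. A petal step with petal size $i$ adds $\theta_i$ new sets, so there are at most $k/t$ such steps for each $i$. By $(\dagger)$, the final family has at most $k\sum D_i$ sets. Its union $Z$ has the required property for $X$.

Explore only the branches with at most $\beta_dk$ steps and at most $dk/t$ petal steps. Output the union of each final family that has at most $k\sum D_i$ sets. The number of branches is at most
$$\sum_{j\le dk/t}\binom{\beta_dk}{j}=2^{O(k\log t/t)}.\qquad∎$$

## 7. Proofs of Theorem 2 and Corollary 3

We use Cut&Count [14] to require a certificate in every component, and isolation with small weights [15]. This combination is also used in [6].

### Guessing

Run the 7-approximation. If it returns more than $7k$ vertices, output the empty list.

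Otherwise apply Lemma 11 to the vertex sets of all obstructions with at most 29 vertices, and add the approximate solution to every listed set $Z$. Now $|Z|\le kt^{O(1)}$, and $B=V(G)\setminus Z$ induces a BP graph. Compute the lists of Lemma 10.

For each $Z$, enumerate all functions $g:Z\to\mathbb Z_{\ge0}$ with $\sum_z g(z)\le k/t$. These will record the cut sizes in units of $t$. Their number is
$$\binom{|Z|+\lfloor k/t\rfloor}{\lfloor k/t\rfloor}=2^{O(k\log t/t)}.$$

### The constraints

Fix $Z$ and $g$. For each $z\in Z$, introduce the following *main variables*:

- a deletion bit $y_z$, with $Y=\{z:y_z=1\}$;
- marks $\mu_{z,1},\dots,\mu_{z,4}$;
- index bits $\iota_{z,1},\dots,\iota_{z,22}$;
- payment bits $p_{z,1},\dots,p_{z,t}$.

The $j$-th certificate of $\mathcal L(z_1,z_2,z_3,z_4)$ is *active* if the five variables $\mu_{z_1,1},\dots,\mu_{z_4,4},\iota_{z_1,j}$ are true. Its *anchor* is $z_1$. Impose these constraints.

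1. $Y$ is admissible, and no vertex of $Y$ is marked.
2. Every active certificate is valid for $Y$.
3. If $(r,K)$ is active with anchor $z$, then $|K|-t\,g(z)\le t$, and $p_{z,i}=1$ for $1\le i\le|K|-t\,g(z)$.
4. $|Y|+\sum_{z,i}p_{z,i}+t\sum_zg(z)\le k$.

Constraints 1–3 consist of polynomially many clauses of width at most 34. The widest occur in constraint 2, with five negated activation variables and the deletion bits of one long path.

Call an assignment of the main variables *good* if it satisfies 1–4 and every component of $G-Y$ that meets $Z$ contains the anchor of an active certificate.

**Lemma 12.** $(G,k)$ is a yes-instance if and only if some pair $(Z,g)$ has a good assignment.

*Proof.* Take a good assignment. For each component $H$ of $G-Y$ meeting $Z$, choose an active certificate $(r,K_H)$ anchored in $H$. By constraint 1 and Lemma 10(a), $r$ lies in $H$. By (S), $H-K_H$ is BP. All other components lie in $G[B]$ and are BP already. So $Y\cup\bigcup_HK_H$ is a solution. The chosen anchors are distinct, so constraints 3 and 4 bound its size by $k$.

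Conversely, let $X$ be a solution of size at most $k$. By Lemma 11, there is a listed $Z$ for which $Y=X\cap Z$ is admissible. For each component $H$ of $G-Y$ meeting $Z$, apply Lemma 10(b) with $K_0=X\cap V(H)$, and obtain a certificate $(r,K_H)$ with anchor $z$.

Set its five activation variables to true. Put $g(z)=\lfloor|K_H|/t\rfloor$, and set the first $|K_H|\bmod t$ payment bits of $z$ to true. Set all other marks, index bits, payment bits and values of $g$ to zero.

No unintended certificate becomes active. By Lemma 10(a), the tuple of an active certificate lies in a single component of $G-Y$. That component contains just one mark of each kind and one true index bit. Finally, $|Y|+\sum_H|K_H|\le|X|\le k$. So $g$ is among the enumerated functions, and the assignment is good. ∎

### Cancelling the other assignments

Add a variable $s_z$ for every $z\in Z$, with the following constraints. They have width at most 6.

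5. $s_z=0$ if $z\in Y$ or $z$ is the anchor of an active certificate.
6. $s_z=s_{z'}$ if $z,z'\notin Y$ and the two vertices are adjacent or have neighbors in a common component of $G[B]$.

Constraint 6 says that $s$ is constant on the $Z$-vertices of each component of $G-Y$. Hence an assignment satisfying 1–4 has exactly $2^q$ extensions, where $q$ counts the components that meet $Z$ but contain no active anchor. This number is odd exactly when the assignment is good.

### Isolation

Let $N=(27+t)|Z|$ be the number of main variables. Let $M$ be the least power of two with $M\ge\max(2,Nt/k)$, so that $M=t^{O(1)}$. Give the main variables independent uniform weights from $\{1,\dots,M\}$. The weight of an assignment is the total weight of its true main variables.

If a good assignment exists, then there is a unique lightest one with probability at least
$$(1-1/M)^N\ge4^{-N/M}\ge4^{-k/t}.$$
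Here is Ta-Shma's argument [15]. Given weights in $\{2,\dots,M\}$, choose a lightest good assignment and lower the weights of its true variables by one. It becomes the unique lightest good assignment. The original weights can then be recovered, so at least $(M-1)^N$ weight functions have a unique lightest good assignment.

For each $w\in\{0,\dots,NM\}$, output a formula expressing constraints 1–6 and the condition that the weight equals $w$. Constraint 4 and the weight condition concern sums of at most $NM$ bits, counted with repetition. They are computed by circuits with $O(NM)$ binary gates. Encode each gate by a new variable and its defining clauses of width at most 3. This preserves the number of satisfying assignments. Since $t\ge2$, each formula has at most $kt^C$ variables for an absolute constant $C$.

Modulo 2, the formula counts the good assignments of weight $w$. On a no-instance, every count is therefore even. If there is a unique lightest good assignment, some count is odd. Repeating the random choice $\lceil2\cdot4^{k/t}\rceil$ times for each pair $(Z,g)$ gives success probability at least $1-e^{-2}>2/3$ on a yes-instance. The total time is $2^{O(k\log t/t)}n^{O(1)}$. This proves Theorem 2. ∎

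### Proof of Corollary 3

Take $t=\lfloor(\log k)^{1/(6C)}\rfloor$. If $k$ is too small for $t\ge2$ to hold, then $k$ is bounded by a constant, and we use Theorem 1.

Otherwise every formula from Theorem 2 has at most $k(\log k)^{1/6}$ variables. The counting bound is at most $2^{O(N/(\log N)^{1/3})}|\Phi|^{O(1)}$. So each count takes time $2^{O(k/(\log k)^{1/6})}n^{O(1)}$. Accept if some count is odd. Including the factor $2^{O(k\log t/t)}$, the total time is $2^{O(k/(\log k)^c)}n^{O(1)}$ with $c=1/(7C)$. ∎

The exact rate in the counting bound is not essential. With a large constant $t$, any $2^{o(N)}$ algorithm for counting the solutions of 34-CNF formulas modulo 2 gives randomized time $2^{\varepsilon k}n^{O(1)}$ for every fixed $\varepsilon>0$.

## References

1. Ł. Bożyk, J. Derbisz, T. Krawczyk, J. Novotná, K. Okrasa. Vertex deletion into bipartite permutation graphs. IPEC 2020; arXiv:2010.11440.
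2. L. Kanesh, J. Madathil, A. Sahu, S. Saurabh, S. Verma. A polynomial kernel for bipartite permutation vertex deletion. IPEC 2021.
3. J. Derbisz. A polynomial kernel for vertex deletion into bipartite permutation graphs. arXiv:2111.14005.
4. OpenAI. The Exponential Time Hypothesis is false. Preprint, 25 October 2026.
5. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, 26 October 2026.
6. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668.
7. D. Tsur. Subexponential parameterized algorithms for graph modification problems. arXiv:2612.04656.
8. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63 (2001).
9. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
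10. T. Gallai. Transitiv orientierbare Graphen. Acta Math. Acad. Sci. Hungar. 18 (1967).
11. Y. Cao. Linear recognition of almost interval graphs. SODA 2016; arXiv:1403.1515.
12. R. Niedermeier, P. Rossmanith. An efficient fixed-parameter algorithm for 3-Hitting Set. J. Discrete Algorithms 1 (2003).
13. P. Erdős, R. Rado. Intersection theorems for systems of sets. J. London Math. Soc. 35 (1960).
14. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. ACM Trans. Algorithms 18 (2022).
15. N. Ta-Shma. A simple proof of the Isolation Lemma. ECCC, 2015.
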